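\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cost}{cost}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\W}{\mathcal{W}}
\newcommand{\case}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{\bf An extension of Tutte's hamiltonicity theorem to all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Tutte's theorem on hamilton cycles in $4$-connected planar graphs to every surface. A hamilton cycle in an $n$-vertex graph is a $2$-connected spanning subgraph with $n$ edges. We show that if a $4$-connected graph has a closed $2$-cell embedding in a surface of Euler genus $g\ge1$, then each edge lies in a $2$-connected spanning subgraph with at most $n+g-1$ edges. This is best possible on every surface. For an arbitrary embedding there is a $2$-connected spanning subgraph with fewer than $n+5g/2$ edges. It follows that a $4$-connected graph of Euler genus $g$ has a spanning tree with $O(g)$ leaves, and that a $4$-connected graph on the Klein bottle has a hamilton path. Also, face-width at least $6g$ guarantees a spanning tree of maximum degree at most $3$ with fewer than $2g$ vertices of degree $3$, which confirms a conjecture attributed to Mohar.
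\end{abstract}

\section{Introduction}

Tutte \cite{tutte} proved that every $4$-connected planar graph is hamiltonian, and Thomas and Yu \cite{TY94} did the same for the projective plane. For the torus the statement was conjectured by Gr\"unbaum and by Nash-Williams (see \cite{survey}), and Thomas, Yu and Zang \cite{TYZ} obtained a hamilton path. On surfaces of Euler genus $g\ge3$ it is false, because $K_{4,g+2}$ embeds there.

Our starting point is the work of Ellingham, Marshall, Ozeki and Tsuchiya \cite{EMOT}, who characterized $K_{2,4}$-minor-free graphs in the course of a search for conditions that force hamiltonicity. Excluding a complete bipartite minor limits the number of components that a cutset can leave, and one hopes to convert such a limit into a spanning structure. Embedding in a surface has the same effect: by Euler's formula, a cutset $S$ of a $4$-connected graph of Euler genus $g$ leaves at most $|S|+g-2$ components. This suggests that the distance of such a graph from being hamiltonian should be about $g$, however many vertices it has.

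Previous results for general surfaces have error terms that grow with the order $n$. B\"ohme, Mohar and Thomassen \cite{BMT} found a cycle of length $c_gn$, for some $c_g>0$, in every $4$-connected graph of Euler genus $g$. When the face-width is large, Ellingham and Gao \cite{EG} (for triangulations) and Yu \cite{yu} found a spanning tree of maximum degree at most $3$. Under the same assumption, Ellingham and Kawarabayashi \cite{EK} found a $2$-connected spanning subgraph of maximum degree at most $3$ with at most $\varepsilon n$ vertices of degree $3$, where the required face-width depends on $g$ and $\varepsilon$. A conjecture attributed to Mohar (see \cite{EK,OY}) says that a spanning tree of this kind needs only $O(g)$ vertices of degree $3$. As far as we know, for $g\ge3$ no bound independent of $n$ was available even for the number of leaves in a spanning tree.

We show that a cycle and $g-1$ ears suffice to span a $4$-connected graph with a closed $2$-cell embedding of Euler genus $g\ge1$, and that the cycle may be required to contain a given edge (Theorem \ref{thm:main}). For $g=1$ this is the theorem of Thomas and Yu. We also recover the theorem of Thomas, Yu and Zang, extend it to the Klein bottle, and prove Mohar's conjecture.

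We follow the inductive scheme of Tutte \cite{tutte}, Thomassen \cite{thomassen}, and Thomas and Yu \cite{TY94}: remove a path along a face, solve the remaining problem, and then reroute the removed path through what was missed. In their arguments every missed piece has at most three attachments. We instead give each piece a weight derived from its Euler characteristic, and control the total weight and its parity.

We use the following terminology; see \cite{MT} for background. Surfaces are closed and connected. An embedding is \textit{closed $2$-cell} if every face is a disk bounded by a cycle. Its \textit{face-width} is the least number of times that a noncontractible closed curve meets the graph. Graphs have no loops. Parallel edges are allowed only in Sections \ref{sec:maps} and \ref{sec:paths}, where two vertices joined by parallel edges count as $2$-connected. A vertex set $Y$ is \textit{connected} if it induces a connected subgraph, and $N(Y)$ is the set of its neighbors outside $Y$. We identify components with their vertex sets.

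Section \ref{sec:maps} introduces the weights, and Section \ref{sec:paths} contains the main induction. We apply it to $4$-connected graphs in Section \ref{sec:four}. Section \ref{sec:cons} gives consequences for paths, cycles and trees.

\section{Maps, weights and walls}\label{sec:maps}

\subsection{The weight of a set of vertices}

A \textit{map} $X$ is a connected graph, cellularly embedded in a surface, in which each face is declared to be a \textit{cell} or a \textit{hole}, and each vertex $v$ carries a number $\mu(v)\ge0$ of \textit{marks}. We require that there is at least one hole and that every cell is bounded by a cycle, with which we identify it. We write $V=V(X)$ and $\mu(Y)=\sum_{v\in Y}\mu(v)$. Every edge has two sides. A side is \textit{free}, and a vertex is \textit{exposed}, if it lies on a hole.

A connected subgraph, with the inherited rotations and signatures, together with any set of cells that it contains, forms a \textit{submap}. All its other faces are holes. Exposed vertices remain exposed in a submap, and a vertex that loses an edge becomes exposed.

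For $Y\subseteq V$, let $\chi(Y)$ be the number of vertices, minus the number of edges, plus the number of cells of $X[Y]$. If $X$ has Euler genus $g$ and $h$ holes then $\chi(V)=2-g-h\le1$. Hence $\chi(Y)\le1$ for every connected $Y$. Define
\[
\beta(X)=\mu(V)+2-2\chi(V)=\mu(V)+2(g+h-1)\ge0 .
\]

A \textit{leg} of $Y$ is an edge with exactly one end in $Y$. If a cell $f$ is not contained in $X[Y]$, its maximal subpaths with all vertices in $Y$ are \textit{segments}. Each segment lies between two legs on $f$. A \textit{corner} of $Y$ is either a free side of a leg, or a segment whose two legs have different ends outside $Y$. If $Y$ has $k(Y)$ corners, its \textit{weight} is
\[
w(Y)=\mu(Y)+k(Y)-2\chi(Y).
\]
Thus $w(V)=\beta(X)-2$, and $w(Y)$ is the sum of the weights of the components of $X[Y]$. Let $\sigma(Y)$ be the number of free sides of edges that meet $Y$. Counting each edge of $X[Y]$ once from each side gives
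\begin{equation}\label{eq:w}
w(Y)=\mu(Y)-2|Y|+\sigma(Y)+\sum_{\text{cells }f}\min\{|f\cap Y|,\,|f|-2\},
\end{equation}
where $|f|$ and $|f\cap Y|$ count vertices. The \textit{cost} of a nonempty subgraph $P$ is
\[
\cost(P)=\sum_Y\fl{w(Y)/2},
\]
summed over the components $Y$ of $X-V(P)$.

Suppose $D$ is a component of $X-z$. To \textit{prune} $D$ is to delete it, and to add one mark at $z$ if $w(D)$ is odd.

\begin{lemma}\label{lem:prune}
If $X'$ is obtained by pruning $D$, then $\beta(X)=\beta(X')+2\fl{w(D)/2}$, and every path of $X'$ costs exactly $\fl{w(D)/2}$ more in $X$ than in $X'$. Also, the submap induced by $D\cup\{z\}$, with $z$ unmarked, has $\beta=w(D)$.
\end{lemma}

\begin{proof}
A cell $f$ that meets $D$ lies in $D\cup\{z\}$, so it contributes $|f|-2$ to (\ref{eq:w}) for every set containing $D$. This gives the last statement. It also shows that if $z\in Y\subseteq V-D$, then $w(Y\cup D)$ exceeds the weight of $Y$ in $X'$ by $2\fl{w(D)/2}$. Sets avoiding $D\cup\{z\}$ have the same weight in both maps.
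\end{proof}

\subsection{Tracks and walls}

A \textit{track} is a path, possibly empty, that is a subwalk of the boundary of a hole. Let $Q$ be a track and $Y\subseteq V-V(Q)$. A cell is \textit{closed} (for $Y$ and $Q$) if deleting $Y$ from it leaves a single vertex or a nonempty subpath of $Q$. A corner is \textit{open} unless it is the segment of a closed cell. Define $w_Q(Y)$ like $w(Y)$, but counting only open corners. Equivalently, a closed cell whose segment has $r$ vertices now contributes $r-1$ to (\ref{eq:w}). The function $w_Q$ is also additive over components, and $w_Q=w$ if $Q$ has no edges. When no track is mentioned, $Q$ is empty.

Each closed cell has two legs, and each leg lies on at most two closed cells. So the legs and closed cells fall into maximal alternating sequences, called the \textit{walls} of $Y$. A wall may be a single leg. The part of a wall outside $Y$ is its \textit{base}, which is a single vertex or a subpath of $Q$. A wall advances monotonically along the side of $Q$ away from the hole. Thus the edges and faces at an inner vertex of its base are just those of the wall and base, and the hole along $Q$.

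A wall can be a cyclic sequence only if its base is an unexposed vertex with all its neighbors in $Y$. No wall that we select below is of this kind. Every other wall has two \textit{ends}, the sides of its legs that are not on closed cells. Each end belongs to an open corner. An open corner contains one end if it is a free side, and two if it is a segment. A wall is \textit{round} if both its ends belong to the same corner. In that case its base has at least one edge.

\begin{lemma}\label{lem:lower}
Let $Y\ne V$ be connected.

(i) We have $w(Y)\ge0$. If $Y$ is disjoint from a track $Q$ and $w_Q(Y)<0$, then $w_Q(Y)=-1$ and $Y$ has just one wall, which is round.

(ii) If every vertex of $N(Y)$ has a neighbor outside $Y$, then $w(Y)\ge\mu(Y)+|N(Y)|-2$. The inequality is strict if some leg of $Y$ has a free side.
\end{lemma}

\begin{proof}
(i) A negative weight requires $\chi(Y)=1$ and at most one open corner. No wall is then cyclic, since adding it to $X[Y]$ would give a submap with $\chi=2$. So there is exactly one open corner and one wall, which is round. This cannot happen if $Q$ is empty.

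(ii) There are at least $|N(Y)|$ walls, and so at least $2|N(Y)|$ ends. A corner contains at most two of them, and a free side only one.
\end{proof}

Let $Y\ne V$ be connected and disjoint from a track $Q$ whose inner vertices are unmarked. Let $\W$ be a set of walls of $Y$ with disjoint bases. We write $Y[\W]$ for the submap formed by $X[Y]$, its cells, and the legs, cells and bases of the walls in $\W$. It keeps the marks on $Y$, and the bases are unmarked. It also receives one new mark for each open corner that contains no end of a wall in $\W$. For a free side this mark is placed on the end of the leg in $Y$, and for a segment it may be placed on any vertex of the segment. We abbreviate $Y[\{W\}]$ to $Y[W]$.

To \textit{bridge} a track $S$ with distinct ends, we join its ends by a new edge through the hole, and declare the face bounded by $S$ and this edge to be a cell. The new edge has a free side, and $\beta$ does not change.

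\begin{lemma}\label{lem:attach}
(i) If the ends of the walls in $\W$ lie in exactly $m$ corners, then $\beta(Y[\W])=w_Q(Y)+2-m$.

(ii) Let $Q'\subseteq Q$ be a track containing all edges of $Q$ that are not in the bases of $\W$. Let $Z$, disjoint from $Q'$, consist of vertices of $Y$ and inner vertices of these bases. Then $w_{Q'}(Z)$, computed in $X$, is at most the weight of $Z$ in $Y[\W]$.

(iii) Statement (ii) remains true after bridging a track $S$ of $Y[\W]$ that runs along a discarded cell of $X$, provided $Z$ avoids the ends of $S$.
\end{lemma}

\begin{proof}
Adding a wall and its base does not change $\chi$, which gives (i).

For (ii) we compare (\ref{eq:w}) term by term. Retained cells and free sides contribute equally in both maps, and a free side of a discarded leg is replaced by a mark. A discarded cell meets $Z$ only in its segments. Consider a segment with $r$ vertices, $i$ of them in $Z$. Its $r-1$ edges have each acquired a free side. If $i<r$, at least $i$ of these edges meet $Z$. If $i=r$ and the cell is closed, the cell contributes only $r-1$ to $w_{Q'}(Z)$. If $i=r$ and the segment is an open corner, the missing unit is supplied by its new mark or by the newly free side of one of its legs.

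For (iii), the new cell contributes $|S\cap Z|$, and the rest of the old cell is treated as before.
\end{proof}

A cell is \textit{flat} (for $Q$) if it consists of a subpath of $Q$ and one further edge.

\begin{lemma}\label{lem:count}
Suppose $Q$ is a nonempty track with no flat cell. Let $\lambda$ be the number of free sides of edges that have both ends on $Q$ but are not in $Q$. Then
\[
w_Q(V-V(Q))\le\beta(X)-\mu(V(Q))-\lambda .
\]
\end{lemma}

\begin{proof}
Let $Q$ have $j$ edges. A cell $f$ containing $q\ge1$ edges of $Q$ is either closed or has at least $q+2$ vertices on $Q$. Either way it contributes at most $|f|-2-q$. So in passing from $w(V)=\beta(X)-2$ to $w_Q(V-V(Q))$, we lose at least one for each of the $2j$ sides of edges of $Q$. We also lose $\mu(V(Q))+\lambda$, and we gain $2(j+1)$.
\end{proof}

\section{Paths of small cost}\label{sec:paths}

\begin{theorem}\label{thm:path}
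Let $X$ be a map and $\beta=\beta(X)$.

(i) For any exposed vertices $s$ and $t$ there is an $st$-path of cost at most $\fl{\beta/2}$.

(ii) If $X$ is $2$-connected and the edge $e=st$ has a free side, then there is an $st$-path avoiding $e$ of cost at most $\max\{0,\fl{(\beta-1)/2}\}$.
\end{theorem}

By Lemma \ref{lem:lower}(ii), each component left by a nontrivial path of cost $0$ has at most three neighbors. So such a path is a Tutte path in the usual sense.

Lemma \ref{lem:prune} extends (ii) as follows, and we may use this extension inductively.
\begin{itemize}
\item[($*$)] The conclusion of (ii) holds if $e$ has a free side and lies in a $2$-connected block $A$, and pruning all components of $X-V(A)$ leaves a map with $\beta>0$.
\end{itemize}

We first isolate the rerouting step. If a path $P$ contains a track $Q$, let $\cost_Q(P)$ be the sum of $\max\{0,\fl{w_Q(Y)/2}\}$ over the components $Y$ of $X-V(P)$.

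\begin{lemma}\label{lem:reroute}
Assume Theorem \ref{thm:path} for maps with fewer edges than $X$. Let $P$ be an $st$-path containing a track $Q$ whose inner vertices are unmarked. Suppose that $P\ne Q$ or that $X-V(P)$ has at least two components. Then there is an $st$-path of cost at most $\cost_Q(P)$. It uses an edge joining $s$ and $t$ only if $P$ uses that edge.
\end{lemma}

\begin{proof}
We use induction on the length of $Q$. If $Q$ has no edges, take $P$. If the first edge of $Q$ lies on no closed cell for any component of $X-V(P)$, then removing it from $Q$ does not change $\cost_Q(P)$.

Otherwise this edge lies in the base $R$ of a wall $W$ of a component $Y$. Then $R$ is an initial subpath of $Q$, with ends $p$ and $p'$, say. Let $Q'$ be the rest of $Q$. By hypothesis, $X$ has an edge outside $Y[W]$ that does not join $p$ to $p'$.

If $W$ is not round then $\beta(Y[W])=w_Q(Y)$, and we apply Theorem \ref{thm:path}(i) to $Y[W]$, $p$ and $p'$.

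If $W$ is round then $\beta(Y[W])=w_Q(Y)+1$. The corner containing the ends of $W$, with its two legs, is a $pp'$-path $S$ along a cell $f$ of $X$. The cycle $R\cup S$ bounds a hole of $Y[W]$. Bridge $S$ by a new edge $e'$. The rest of $f$ is either a single edge $pp'$ outside $Y[W]$, or has two edges outside $Y[W]$. So the new map still has fewer edges than $X$. Let $A$ be its block containing the cycle $R+e'$. If $A$ is the whole map, apply Theorem \ref{thm:path}(ii) to $e'$. If not, $A$ has a hole besides the one bounded by $R+e'$, so $\beta(A)\ge2$ and ($*$) applies.

In both cases we obtain a $pp'$-path in $Y[W]$ whose cost in the smaller map is at most $\max\{0,\fl{w_Q(Y)/2}\}$. Substitute it for $R$ in $P$, giving $P'$. For the components other than $Y$ we have $w_{Q'}=w_Q$. So $\cost_{Q'}(P')\le\cost_Q(P)$ by Lemma \ref{lem:attach}, and we apply induction to $P'$ and $Q'$. An edge joining $s$ and $t$ is never a leg, and so is never introduced.
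\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We use induction on the number of edges, proving (ii) before (i) at each stage.

In (i), the case $s=t$ follows from Lemmas \ref{lem:count} and \ref{lem:lower}(i). So let $s\ne t$. If $X$ is a single edge there is nothing to prove. Suppose $X$ has a cutvertex $z$. If some component of $X-z$ contains neither $s$ nor $t$, prune it and apply induction and Lemma \ref{lem:prune}. Otherwise $z$ splits $X$ into submaps $X_1\ni s$ and $X_2\ni t$. Leaving $z$ unmarked, we have $\beta(X_1)+\beta(X_2)\le\beta$, and sets avoiding $z$ keep their weights. We join the $sz$-path and the $zt$-path given by induction.

So in both parts we may assume that $X$ is $2$-connected. Let $\ldots v_{-1}v_0v_1\ldots$ be the boundary walk of a hole, where $v_0=s$. In (ii) we choose it so that the edge from $v_{-1}$ to $v_0$ is $e$. In (i) we may assume that $v_{-1}\ne t$, since otherwise (ii) applies.

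Put $\varepsilon=0$ in (i) and $\varepsilon=1$ in (ii), and let $B=\beta-\varepsilon$. Marks at $s$ and $t$ do not affect the cost of an $st$-path. So we move all marks from $t$ to $s$, and then add the fewest marks at $s$ that make $B$ odd and positive. The required bound is unchanged, and equals $\fl{B/2}$.

Call a track $Q_i=v_0\ldots v_i$ \textit{plain} if $V-V(Q_i)$ is connected, and the edges that meet $Q_i$ but are not in it are all legs of a single wall of this set. This wall runs from the leg $v_0v_{-1}$ to the leg $v_iv_{i+1}$. In particular $Q_{i+1}$ is then a path. Choose the least $j\ge0$ such that
\[
v_j=t,\qquad\text{or}\qquad\mu(v_j)>0,\qquad\text{or}\qquad Q_j\text{ is not plain}.
\]
Write $Q=Q_j$ and $z=v_j$. Only $z$ can be marked on $Q$, and in (ii) $Q$ avoids $e$. In each of the following cases we assume that the earlier ones do not apply.

\case{Case 1: There is a flat cell.}
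Let it consist of a subpath $R$ of $Q$ and an edge $e'$. The inner vertices of $R$ have degree $2$. If we are in (ii) and $e'=e$, then $s$ also has degree $2$. So $X=Q+e$ by $2$-connectivity, and we take $Q$.

Otherwise delete the edges and inner vertices of $R$. This preserves $\beta$, and in (ii) it preserves $2$-connectivity. Take the path given by induction. By (\ref{eq:w}), the inner vertices of $R$, if any, either join a component without changing its weight or form a new component of weight $1$. So the path has the same cost in $X$.

\case{Case 2: Some component $D$ of $X-V(Q)$ has just one wall $W$, which is round, and either $t\notin D$ and $w_Q(D)=-1$, or $t\in D$ and $w_Q(D)$ is odd.}
Let the base $R$ of $W$ run from $p$ to $p'$, and let $f$ be the cell containing the corner of $W$. Let $D^+$ consist of $D$ and the inner vertices of $R$. The number $b=\beta(D[W])=w_Q(D)+1$ is even. No leg of $W$ has a free side, so in (ii) the edge $e$ is not in $D[W]$, and $t\notin D$.

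Form $X'$ by replacing $D[W]$ with a path $pdp'$, where $d$ is a new unmarked vertex. This path has the cell $f$ on one side and a hole on the other. Then $X'$ is $2$-connected, has fewer edges than $X$, and satisfies $\beta(X')=\beta-b$. Write $w'$ for its weight function. Sets avoiding $p,d,p'$ have the same weight in both maps. If $d\in Y'$ and $Y=(Y'-\{d\})\cup D^+$, then
\[
w(Y)-w'(Y')\le w(V)-w'(V(X'))=b .
\]
Indeed, in (\ref{eq:w}) the terms from $D^+$ and from the edges and cells of $D[W]$ are largest when $Y=V$. The terms from $d$ and its edges are constant, the terms from $f$ differ by a constant, and all others agree. Using Lemma \ref{lem:lower}(i) when $Y$ is disconnected, we conclude:
\begin{equation}\label{eq:transfer}
\text{a path in $X'-d$ costs at most $b/2$ more in $X$ than in $X'$.}
\end{equation}

Suppose $t\notin D$, so that $b=0$. Apply induction to $X'$. If the resulting path avoids $d$, we are done by (\ref{eq:transfer}). Otherwise replace $pdp'$ by a $pp'$-path of cost $0$ in $D[W]$, which exists by (i), and use Lemma \ref{lem:attach}(ii) with the track $R$.

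Suppose $t\in D$. By (i) there is an $sd$-path $P'$ of cost at most $\fl{\beta(X')/2}$ in $X'$. If $p=s$ we may require it to avoid $pd$, because deleting this edge preserves $\beta(X')$ and does not decrease the weight of a set avoiding $p$ and $d$. So $P_1=P'-d$ has at least one edge, and ends at some $a\in\{p,p'\}$. When we remove $d$ from $P'$, it either joins a component without increasing its weight or forms a component of weight $1$. By (\ref{eq:transfer}), $P_1$ has cost at most $\fl{\beta/2}$ in $X$.

The component $Y$ of $X-V(P_1)$ containing $D$ has a wall $W'$ with base $a$, with respect to the empty track. Since $\beta(Y[W'])=w(Y)$, applying (i) to $Y[W']$ extends $P_1$ to $t$ without increasing its cost.

\smallskip
From now on, by Lemmas \ref{lem:lower}(i) and \ref{lem:count}, every component $Y$ of $X-V(Q)$ with $t\notin Y$ has $w_Q(Y)\ge0$, and
\begin{equation}\label{eq:total}
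w_Q(V-V(Q))\le\beta-\mu(z)-\lambda .
\end{equation}

\case{Case 3: $z\ne t$.}
Let $K$ be the component of $X-V(Q)$ containing $t$. It has a leg at $z$, because $j=0$ or $Q_{j-1}$ is plain. By Lemma \ref{lem:reroute} it suffices to extend $Q$ through $K$ to an $st$-path $P$ with $\cost_Q(P)\le\fl{B/2}$, avoiding $e$ in (ii). We have two ways to do this.

First, suppose $K$ has a wall $W$ with base $z$, which in (ii) does not contain $e$, and that $K[W]$ has fewer edges than $X$. In (ii), delete from $K[W]$ the mark at $t$ that comes from the free side of $e$. The resulting map has $\beta=w_Q(K)-\varepsilon$. Apply (i) to it, with ends $z$ and $t$. Lemma \ref{lem:attach}(ii) and (\ref{eq:total}) show that this gives the required $P$.

Second, let $zx$ be the last leg from $z$ to $K$, in the order along $Q$ that ends with $v_jv_{j+1}$. In (ii) it is not $e$, since $X$ is 2-connected. Its later side is an end of a wall, and so belongs to an open corner. In $K[\emptyset]$ place the mark of this corner on $x$, and delete it. In (ii) delete the mark from $e$ as well. The resulting map has $\beta=w_Q(K)+1-\varepsilon$. Apply (i) to it, with ends $x$ and $t$. By (\ref{eq:total}) this gives the required $P$ if $\mu(z)>0$, or if $w_Q(K)-\varepsilon$ is even.

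We show that one of the two methods works. We may assume that $\mu(z)=0$, so $Q$ is not plain. If $j=0$, then $K=V-\{s\}$ has at least two walls, and the first method applies. So let $j\ge1$, and suppose no wall of $K$ has base $z$. Then all legs from $z$ to $K$ belong to one wall $W$, whose base contains the edge $v_{j-1}z$.

The segments of the wall of the plain track $Q_{j-1}$ concatenate to a walk $L$ from $v_{-1}$ to $z$. Its penultimate vertex is in $K$, since the cell on $v_{j-1}z$ belongs to $W$. Suppose $z$ occurs only once on $L$. Then all edges leaving $Q_{j-1}$, except $v_{j-1}z$, are legs of $W$. Since $z$ is not a cutvertex, $K=V-V(Q)$. Hence $Q$ is plain, a contradiction.

So let $zy$ be the last edge by which $L$ leaves $z$, and let $f$ be the cell along which it does so. The rest of $L$, up to the final $z$, lies in $K$. The cell $f$ contains $z$ and meets $Q_{j-1}$, but does not contain the edge $v_{j-1}z$ of $Q$. So its segment starting at $y$ is an open corner of $K$. One leg of this corner is $zy$, which belongs to $W$. The other also belongs to $W$, because all later cells along $L$ are closed for $K$ and $Q$. Thus $W$ is round.

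A leg of $K$ outside $W$ would have an end on an earlier part of $L$. Following $L$ from there to the next occurrence of $z$, we would find in the same way a third end of $W$, which is impossible. Hence $W$ is the only wall of $K$. Its legs have no free sides, so $\varepsilon=0$. Since Case 2 does not apply, $w_Q(K)$ is even, and the second method works.

\case{Case 4: $z=t$.}
Here $\lambda\ge\varepsilon$, so $\cost_Q(Q)\le\fl{B/2}$ by (\ref{eq:total}). If $Q$ is spanning we are done, and if $X-V(Q)$ has at least two components we apply Lemma \ref{lem:reroute}. So assume that it has exactly one.

Let $K=V-V(Q_{j-1})$, let $W$ be its wall with respect to the plain track $Q_{j-1}$, and let $M=K[\emptyset]$. Since $K[W]=X$, we have $\beta(M)=\beta+2$. The two new marks of $M$ are at $v_{-1}$ and $t$.

Call $D$ a \textit{branch} if it is a component of $M-c$, for some vertex $c$, and $t\notin D$. The weight of a branch in $M$ equals $w_{Q_{j-1}}(D)$. This is because a segment of $W$ that is not contained in $D$ has exactly as many edges meeting $D$ as vertices in $D$, so the comparison in Lemma \ref{lem:attach}(ii) is exact.

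By Lemma \ref{lem:prune} the branch $K-\{t\}$ has weight $\beta+2-(1+\varepsilon)=B+1$, which is even and positive. Choose a minimal branch $D$ whose weight $b$ is even and positive, and let $c$ be its neighbor in $M$.

Since $X$ is $2$-connected, some leg of $W$ ends in $D$. Let $v_ix$ be the last such leg. It is not the last leg of $W$, and the next segment of $W$ begins with a path $S$ from $x$ to $c$ through $D$. Take the submap of $M$ induced by $D\cup\{c\}$, with $c$ unmarked, and bridge $S$. The resulting map $M'$ has $\beta(M')=b$. It has fewer edges than $X$, as it omits $v_ix$ and $v_{j-1}t$.

Let $A$ be the block of $M'$ containing the new edge. Each component of $M'-V(A)$ is a branch properly contained in $D$, with the same weight in $M'$ as in $M$. So its weight is zero or odd. Pruning these components therefore either creates a mark or leaves $\beta=b$. By ($*$) there is an $xc$-path $P_1$, avoiding the new edge, of cost at most $b/2-1$ in $M'$. All legs from $D$ to $Q_{j-1}$ end on $Q_i$. So by Lemma \ref{lem:attach}(iii), the weight in $M'$ of any $Z\subseteq D-\{x\}$ is at least $w_{Q_i}(Z)$.

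Now consider the components of $X-V(Q_i)-c$. One of them is $D$, with $w_{Q_i}(D)=b$. Since $Q_i$ is plain, each has a wall with base $c$, and so has $w_{Q_i}\ge0$. By Lemma \ref{lem:count} and (\ref{eq:w}), their total $w_{Q_i}$-weight is at most $\beta+2$.

If $c=t$, the total is at most $\beta+2-\varepsilon$, because in (ii) the free side of $e$ is not counted. In this case let $P_2$ be the single vertex $t$. If $c\ne t$, let $Y$ be the component containing $t$, and take a wall $W'$ of $Y$ with base $c$. As in Case 3, we find a $ct$-path $P_2$ in $Y[W']$ of cost at most $\fl{(w_{Q_i}(Y)-\varepsilon)/2}$.

In either case the $st$-path $P=Q_i+v_ix+P_1+P_2$ avoids $e$ in (ii), and
\[
\cost_{Q_i}(P)\le b/2-1+\fl{(B+2-b)/2}=\fl{B/2}.
\]
Lemma \ref{lem:reroute} completes the proof.
\end{proof}

\section{The $4$-connected case}\label{sec:four}

An \textit{ear} of a subgraph $H$ is a path with distinct ends in $H$ and no other vertex or edge in $H$. In a $4$-connected graph every uncovered component has positive cost, and one ear is enough to lower the cost.

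\begin{lemma}\label{lem:ears}
Let $X$ be a map on a $4$-connected $n$-vertex graph $G$, with no marks, Euler genus $g\ge1$ and $h$ holes. Every edge $e$ with a free side lies in a $2$-connected spanning subgraph with at most $n+g+h-2$ edges.
\end{lemma}

\begin{proof}
Since $\beta(X)=2(g+h-1)$, Theorem \ref{thm:path}(ii) gives a cycle $C$ through $e$ of cost at most $g+h-2$.

Suppose $C$ is a triangle, and let $ab\ne e$ be one of its edges. The set $Y=V-V(C)$ is connected and has walls $W_a$ and $W_b$ with bases $a$ and $b$. By Lemma \ref{lem:attach}(i), $\beta(Y[\{W_a,W_b\}])\le w(Y)$. So by Theorem \ref{thm:path}(i) and Lemma \ref{lem:attach}(ii), we can replace $ab$ by a path through $Y$ without increasing the cost. Hence we may assume that $C$ has at least four vertices.

Let $H\supseteq C$ be $2$-connected, and let $Y$ be a component of $G-V(H)$. Then $|N(Y)|\ge4$, so $w(Y)\ge2$ by Lemma \ref{lem:lower}(ii), and $\cost(H)\ge1$. Choose walls of $Y$ with four different bases. A wall shares corners with at most two others, so two of the four, $W$ and $W'$, share no corner. Then $\beta(Y[\{W,W'\}])=w(Y)-2$. Theorem \ref{thm:path}(i) gives an ear joining their bases, and by Lemma \ref{lem:attach}(ii) adding it to $H$ lowers the cost by at least $1$.

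Starting from $C$, we therefore reach a spanning subgraph after at most $g+h-2$ ears. Each ear adds one more edge than it adds vertices.
\end{proof}

Faces that are not bounded by cycles must be made into holes. A standard surgery argument limits their number.

\begin{lemma}\label{lem:pinch}
Let a $3$-connected graph $G$ be embedded in a surface of the least possible Euler genus $g$. Then the number $h$ of faces not bounded by cycles is at most $\max\{g/2,\,3(g-2)/2\}$.
\end{lemma}

\begin{proof}
The embedding is cellular. In each of the $h$ faces, draw a simple closed curve by joining two occurrences of a repeated vertex. If one of the curves were one-sided, or if two two-sided curves crossed, then shrinking that curve or pair to a point would embed $G$ in a surface of smaller Euler genus. So the curves are two-sided and do not cross.

Cut along them to obtain pieces $R_1,\ldots,R_k$, where $R_i$ has $b_i$ boundary curves and $\sum b_i=2h$. If $k=1$ then $2h\le g$. Suppose $k\ge2$. Each $R_i$ contains a nontrivial closed subwalk of a facial walk, and hence at least three vertices. It shares at most $b_i$ vertices with other pieces, so $b_i\ge3$ by $3$-connectivity. Adding Euler characteristics gives $2-g\le\sum(2-b_i)\le-2h/3$.
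\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a $4$-connected $n$-vertex graph embedded in a surface of Euler genus $g\ge1$.

(i) If the embedding is closed $2$-cell, then every edge of $G$ lies in a $2$-connected spanning subgraph with at most $n+g-1$ edges.

(ii) In any case, $G$ has a $2$-connected spanning subgraph with at most $n+\max\{g-1,\fl{5(g-2)/2}\}$ edges.
\end{theorem}

\begin{proof}
For (i), apply Lemma \ref{lem:ears} with a face at the given edge as the only hole.

For (ii), planar graphs are covered by Tutte's theorem, and the bound increases with $g$. So we may assume that $g$ is the least Euler genus of $G$. By (i) we may also assume that some face is not bounded by a cycle. Make all such faces holes, and apply Lemmas \ref{lem:ears} and \ref{lem:pinch}. For $g\le3$ there is only one hole, and for $g\ge4$ there are at most $3(g-2)/2$.
\end{proof}

Part (i) is best possible on every surface. This is clear for $g=1$. For $g\ge2$, each surface of Euler genus $g$ is quadrangulated by $K_{4,g+2}$, by Ringel's genus formulas (see \cite{MT}). Add an edge $e$ across a face, joining two vertices of the part of size four. A $2$-connected spanning subgraph containing $e$ then has at least $2(g+2)+1=n+g-1$ edges.

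If no edge is prescribed, this example gives only the lower bound $n+g-2$. We do not close that gap of one edge, which on the torus is the subject of the conjecture of Gr\"unbaum and Nash-Williams.

\section{Consequences}\label{sec:cons}

First, Theorem \ref{thm:main} bounds several other measures of the distance from hamiltonicity.

\begin{corollary}\label{cor:paths}
Let $G$ be as in Theorem \ref{thm:main}. Put $r=g-1$ if the embedding is closed $2$-cell or $g\le3$, and $r=\fl{5(g-2)/2}$ otherwise.

(i) The vertices of $G$ can be covered by at most $\max\{1,r\}$ disjoint paths.

(ii) $G$ has a spanning tree with at most $\max\{2,r+1\}$ leaves.

(iii) $G$ has a cycle of length at least $n/(r+1)$.
\end{corollary}

\begin{proof}
The subgraph from Theorem \ref{thm:main} is built from a cycle by adding at most $r$ ears. Discard the ears with no inner vertices. The union of the cycle and the first ear has a hamilton path. This path and the interiors of the other ears give (i). Attaching each of these interiors by one of its end edges gives (ii). For (iii), the cycle or one of the ears has at least $n/(r+1)$ vertices, and every ear lies on a cycle.
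\end{proof}

The graph $K_{4,g+2}$ requires $g-2$ paths and $g-1$ leaves. So when $r=g-1$, the bounds in (i) and (ii) are within one of the truth. The case $g=2$ gives the following, which for the torus is the main result of \cite{TYZ}.

\begin{corollary}
Every $4$-connected graph embedded in the torus or the Klein bottle has a hamilton path.
\end{corollary}

Second, we prove Mohar's conjecture. To join the paths of Corollary \ref{cor:paths}(i) without creating vertices of degree $4$, we use one more path as a guide.

\begin{lemma}\label{lem:guide}
Let $m\ge2$, and let $G$ be a $4$-connected graph embedded with face-width at least $6m$ in a surface other than the sphere. Then any set $U$ of $m$ vertices lies on a path.
\end{lemma}

\begin{proof}
All faces are bounded by cycles. Let $\Gamma$ be the vertex-face incidence graph, drawn in the surface. Its closed walks of length less than $12m$ are contractible. Let $T$ be a tree in $\Gamma$ containing $U$, with as few edges as possible. The vertices of $U$ and the vertices of degree at least $3$ divide $T$ into at most $2m-3$ paths.

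Suppose $u,v\in V(T)$ are at distance at most $6$ in $\Gamma$. The $uv$-path of $T$ uses at most six edges from each of those paths, since otherwise an exchange would give a smaller tree. So any $uv$-walk of length at most $6$ forms a contractible closed walk with this path.

Let $J$ be the union of the boundaries of the faces in $T$. It is connected and contains $U$. Let $J^+$ be the union of the boundaries of all faces meeting $J$, which is $2$-connected. These faces are within distance $2$ of $T$ in $\Gamma$, and their vertices are within distance $3$. Replace a cycle of $J^+$ by a homotopic closed walk in $\Gamma$ through these faces and vertices, and join each of them to a nearest vertex of $T$. By the previous paragraph the cycle is homotopic to a closed walk in $T$, and so is contractible.

Choose a cycle $C$ of $J^+$ that bounds a maximal disk. An ear of $C$ in $J^+$ outside this disk would give a larger disk. So the disk contains $J^+$, and has $J$ in its interior.

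Regard the part of $G$ in this disk as a plane map whose only hole is bounded by $C$, and put one mark on a vertex of $U$. Then $\beta=1$, so by Theorem \ref{thm:path}(i) there is a path $P$ of cost $0$ between two distinct vertices of $C$. Suppose a component $Y$ left by $P$ meets $J$. Since $w(Y)\le1$, it has at most three neighbors in the map. So by $4$-connectivity it meets $C$. It then has two neighbors on $C$ and a leg with a free side. By Lemma \ref{lem:lower}(ii), it has no other neighbors and no mark. But then $N(Y)$ misses the connected graph $J$, so $Y$ contains all of $J$, including the marked vertex. This contradiction shows that $P$ contains $U$.
\end{proof}

\begin{corollary}
Every $4$-connected graph embedded with face-width at least $6g$ in a surface of Euler genus $g\ge1$ has a spanning tree of maximum degree at most $3$ with at most $\max\{0,2g-4\}$ vertices of degree $3$.
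\end{corollary}

\begin{proof}
The embedding is closed $2$-cell. So by Corollary \ref{cor:paths}(i) there is a spanning forest $F$ consisting of $m\le\max\{1,g-1\}$ paths. We may assume that $m\ge2$. Choose one end of each path. By Lemma \ref{lem:guide}, some path $P$ contains all the chosen ends, say in the order $u_1,\ldots,u_m$.

Adding auxiliary edges $u_1u_2,\ldots,u_{m-1}u_m$ to $F$ gives a tree. We replace these edges one at a time. Deleting $u_iu_{i+1}$ splits the current tree in two, and some edge of $P$ between $u_i$ and $u_{i+1}$ reconnects it. In the end each $u_i$ has gained at most two edges. Every other vertex lies on at most one of these subpaths of $P$, and so has gained at most one edge. Hence the maximum degree is at most $3$, and at most $2(m-1)$ vertices have degree $3$.
\end{proof}

Finally, we return to excluded minors. A graph of Euler genus $g$ has no $K_{3,2g+3}$ minor, but our results do not extend to all $4$-connected $K_{3,t}$-minor-free graphs. Arrange $k\ge4$ pairs of vertices in a cycle. Between each two consecutive pairs, put three new vertices adjacent to all four of their vertices. The graph is $4$-connected. After one pair is deleted, the three large branch sets of a $K_{3,t}$ minor fall into boundedly many connected pieces, and no three pieces pass through the same pair. So $t$ is bounded independently of $k$. However, deleting all the pairs leaves $3k$ isolated vertices, so at least $k$ disjoint paths are needed to cover the graph.

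\end{document}
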